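# Global branches of stationary and time-periodic phases in the noisy Kuramoto model with a bimodal frequency distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean-field Kuramoto model with noise strength $D$ and natural frequencies $\pm\omega_0$ is analyzed in its whole parameter space. Bonilla, Pérez Vicente and Spigler described its solution branches near the tricritical point and extrapolated them to a global diagram. Here the branches are constructed rigorously, with no small parameter. The synchronized stationary states form one curve, with exactly one turning point if $\omega_0>D/\sqrt2$ and none otherwise. There is exactly one traveling wave for each speed $0<|\Omega|<\sqrt{\omega_0^2-D^2}$, and none for any other speed. These waves form an analytic arc from the Hopf point to the unstable part of the stationary curve. For every $\omega_0>D$, a continuum of standing waves leaves the Hopf point and reaches infinite period at bounded coupling.

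## I. Introduction

Josephson arrays, pacemaker cells and oscillating reactions can all pass from incoherent to collective motion as their coupling grows. The standard description is the model of Kuramoto and Sakaguchi [1–3],

$$\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j)+\xi_j(t),$$

with independent white noises of strength $2D$. We take $\omega_j=\pm\omega_0$ with equal probability, and choose the time unit so that $D=1$. As $N\to\infty$, the phase densities of the two populations obey

$$\partial_t\rho_\pm=\partial_\theta^2\rho_\pm-\partial_\theta\big[(\pm\omega_0+Kr\sin(\psi-\theta))\rho_\pm\big],\qquad re^{i\psi}=\frac12\int_0^{2\pi}e^{i\theta}(\rho_++\rho_-)\,d\theta. \tag{1}$$

Bonilla, Neu and Spigler [4] showed that stationary states branch off incoherence, $\rho_\pm=1/2\pi$, at
$$K^*=2(1+\omega_0^2),$$
subcritically if $\omega_0>1/\sqrt2$. For $\omega_0>1$ a Hopf bifurcation occurs first, at $K=4$, with frequency
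$$\Omega_H=\sqrt{\omega_0^2-1}.$$
Crawford [5] showed that it produces both traveling waves (TW) and standing waves (SW). Near the tricritical point $K=4$, $\omega_0=1$, Bonilla, Pérez Vicente and Spigler [6] derived the $O(2)$ Takens–Bogdanov normal form by multiple scales. In it the TW branch ends on the stationary branch and the SW branch ends with infinite period. From this they conjectured a global diagram (Fig. 5 of [6]).

Later studies of the global diagram with Gaussian noise have been numerical [7,8]. The exact planar reduction of Martens et al. [9] requires Lorentzian peaks and $D=0$. The rigorous stability results of [10,11] concern small $\omega_0$. Bessel-function expressions for rotating states were given in [12]. The closest work in method is that of Vukadinovic [13], who used the product series (6) below to prove uniqueness of the traveling wave for *one* population with a phase lag.

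Our aim is to establish the branches of the diagram of [6] for all $\omega_0$. Section II derives inequalities for one population in a constant field. Section III uses them to classify all stationary states and traveling waves (Theorems 1 and 2), and locates real instabilities. Section IV continues the standing waves to infinite period (Theorem 3). Section V summarizes the results and says which claims of [6], mainly about stability, remain unproved. The Appendix recovers the local position of the end of the TW branch.

## II. One population in a constant field

### A. Series representation

Let oscillators of frequency $\omega$ move in a prescribed field of strength $x$:

$$\partial_t\rho=\mathcal A\rho\equiv\rho''-[(\omega-x\sin\theta)\rho]'. \tag{2}$$

The moments $z_n=\int e^{in\theta}\rho\,d\theta$ satisfy

$$\dot z_n=(-n^2+in\omega)z_n+\tfrac12nx\,(z_{n-1}-z_{n+1}), \tag{3}$$

and therefore, even if $x$ depends on time,

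$$\frac12\frac d{dt}\sum_{n\ge1}\frac{|z_n|^2}n=-\sum_{n\ge1}n|z_n|^2+\frac x2\,z_0\operatorname{Re}z_1. \tag{4}$$

The difference of two densities has $z_0=0$, so it decays at least like $e^{-t}$ in this norm.

Thus for constant $x>0$ there is a single stationary density $p$. For $\omega>0$ it is given by Stratonovich's formula [14],

$$p=\frac v{2\pi}\int_0^\infty e^{-\omega\varphi+x\cos\theta-x\cos(\theta+\varphi)}d\varphi,\qquad \frac1v=\int_0^\infty e^{-\omega\varphi}\Phi(\varphi)\,d\varphi, \tag{5}$$

where $\Phi=I_0(2x\sin(\varphi/2))$. Put
$$y=x^2,\qquad \delta=y\,\partial_y,\qquad Z=\omega/v,\qquad W=Z-1.$$
Expanding $I_0$ and integrating each term twice by parts gives the classical series

$$Z=\sum_{n\ge0}\alpha_ny^n,\qquad\alpha_0=1,\qquad\frac{\alpha_n}{\alpha_{n-1}}=\frac{n-\frac12}{n(n^2+\omega^2)}. \tag{6}$$

We need the two components of the response,
$$m(\omega,y)=x\int p\cos\theta\,d\theta,\qquad f(\omega,y)=x\int p\sin\theta\,d\theta .$$
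The change $\theta\to\pi-\theta-\varphi$ preserves the exponent in (5) and exchanges $\cos\theta$ with $-\cos(\theta+\varphi)$. Hence $2m=x\,\partial_x\ln Z$. Integrating $p'=(\omega-x\sin\theta)p-v/2\pi$ over a period gives $f$. The result is

$$m=\frac{\delta Z}Z,\qquad f=\omega-v=vW,\qquad \delta f=vm. \tag{7}$$

By reflection, $m$ is even and $f$ is odd in $\omega$. In the rest of this section $\omega>0$ and $y>0$.

Regard $P_n=\alpha_ny^n/Z$ as a probability distribution on the integers, with expectation $\mathsf E$. Then $m=\mathsf En$ and $\delta m=\mathsf En^2-m^2$. Also $\omega\,\partial_\omega\alpha_n=-S_n\alpha_n$, where

$$S_n=\sum_{j=1}^n\frac{2\omega^2}{j^2+\omega^2}.$$

The sequence $S_n$ increases, while $S_n/n$ decreases. It follows that

$$\omega\,\partial_\omega m=-\operatorname{Cov}(n,S_n)<0,\qquad\partial_\omega f=\frac{W-\mathsf ES_n}{Z}. \tag{8}$$

The recurrence (6) is equivalent to $2\delta(\delta^2+\omega^2)Z=y(2\delta+1)Z$. Multiplying by $Z$ and integrating from $y=0$, we obtain $2Z\delta^2Z-(\delta Z)^2+\omega^2(Z^2-1)=yZ^2$, that is,

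$$2\,\delta m=y-m^2-\omega^2+v^2. \tag{9}$$

Equations (7) and (9) give $\delta[Z(m^2+f^2)]=y\,\delta Z$, whence $m^2+f^2=y\,\mathsf E[n/(n+1)]$. So the quantity

$$\eta\equiv\frac{ym}{m^2+f^2}$$

is the mean of $n+1$ with weights proportional to $nP_n/(n+1)$, $n\ge1$. As in (8), its $\omega$-derivative is a negative multiple of a covariance of two increasing sequences. Therefore

$$\eta>2,\qquad\partial_\omega\eta<0. \tag{10}$$

### B. Dependence on the frequency

We use the Descartes–Laguerre rule of signs [15, Part V, Ch. 1], with zeros counted by multiplicity. A nonzero real entire series has at most as many positive zeros as its coefficients have sign changes. An integral $\int_0^Le^{-\omega\varphi}G(\varphi)\,d\varphi$, with $G\not\equiv0$, has at most as many real zeros as $G$ has sign changes.

**Lemma 1.** *For each $y$, the function $f(\cdot,y)$ has exactly one critical point $\omega_*(y)$ on $(0,\infty)$. It is a nondegenerate maximum, and so depends continuously on $y$.*

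*Proof.* Integrating by parts in (5) and using the periodicity of $\Phi$, we find
$$f=\int_0^{2\pi}e^{-\omega\varphi}\Phi'\,d\varphi\Big/\int_0^{2\pi}e^{-\omega\varphi}\Phi\,d\varphi.$$
Here $\Phi'/\Phi=x\cos(\varphi/2)\,A(2x\sin(\varphi/2))$, where $A=I_1/I_0$ is increasing and concave on $(0,\infty)$ [16, Lemma 4]. Thus $\Phi'/\Phi$ is positive and strictly log-concave on $(0,\pi)$, and negative on $(\pi,2\pi)$. For $c>0$, the function $\Phi'-c\Phi$ therefore changes sign at most twice, and $f-c$ has at most two zeros.

Now $f$ is positive and tends to $0$ as $\omega\to0$ and as $\omega\to\infty$. Each positive level below the maximum is then attained at exactly two simple zeros, and the maximum at one double zero. ∎

The classification of traveling waves rests on the logarithmic derivative

$$R=\frac{\delta f}f=\frac mW.$$

**Lemma 2.** *If $R\le1$, then $\mathsf En^2<m(2RZ-1)$ and $\partial_\omega R>0$.*

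*Proof.* We compare $P_n$ with a geometric sequence by counting crossings, in the manner of [17]. Choose $Q_n=C\vartheta^n$ with the same mass $W/Z$ and the same first moment $m$ as $P_n$ on $n\ge1$. This means
$$\frac1{1-\vartheta}=RZ>1,\qquad C=\frac{W}{Z(RZ-1)}.$$
Since $R\le1$, we have $Q_0=C\ge1/Z=P_0$.

Let $\ell_n=\ln(P_n/Q_n)$, so that $\ell_0\le0$ and $\ell_n\to-\infty$. By (6), $\ell_n>\ell_{n-1}$ exactly when
$$\vartheta\,n(n^2+\omega^2)-y(n-\tfrac12)<0.$$
The left side is convex in $n>0$, so these $n$ form an interval. Hence the set where $\ell_n>0$ is also a finite interval $k\le n\le l$, with $k\ge1$. It is nonempty because the masses agree. Consequently
$$\sum_{n\ge1}(n-k+\tfrac12)(n-l-\tfrac12)(P_n-Q_n)<0.$$
The constant and linear terms cancel, leaving
$$\mathsf En^2<\sum n^2Q_n=m(2RZ-1)\le m^2\Big(2+\frac1W\Big).$$

Apply Chebyshev's inequality, with weights $nP_n/m$, to the oppositely ordered sequences $n$ and $S_n/n$. It gives $m\,\mathsf E[nS_n]\le\mathsf En^2\,\mathsf ES_n$. Therefore
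$$\omega\,\partial_\omega\ln R=\Big(2+\frac1W\Big)\mathsf ES_n-\frac{\mathsf E[nS_n]}m\ \ge\ \Big(2+\frac1W-\frac{\mathsf En^2}{m^2}\Big)\mathsf ES_n>0.\qquad∎$$

**Lemma 3.** *Fix $y>0$.*

*(a) At $\omega=\omega_*$ we have $f>m$, $\ y>4m$, $\ R<1$ and $\delta\,\partial_\omega f>0$.*

*(b) If $0<a<b$ and $f(a)=f(b)$, then $\delta f(b)>\delta f(a)$ and $m(a)+m(b)<y/2$.*

*Proof.* (a) Where $\partial_\omega f=0$,
$$\partial_\omega\eta=\frac{y\,(f^2-m^2)\,\partial_\omega m}{(m^2+f^2)^2}.$$
By (8) and (10), $f>m$. Then $ym=\eta(m^2+f^2)>4m^2$.

Next, (6) gives, uniformly for bounded $\omega$,

$$f=\frac{\omega y}{2(1+\omega^2)}\big[1+c_1y+O(y^2)\big],\qquad R=1+c_1y+O(y^2),\qquad c_1=\frac{\omega^2-5}{4(1+\omega^2)(4+\omega^2)}. \tag{11}$$

For small $y$ we have $\partial_\omega f(2,y)<0$. Hence $\omega_*<2$ and $R(\omega_*)<1$. By continuity it suffices to exclude $R(\omega_*)=1$ for every $y$.

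Suppose this equality holds. Then $m=W$ and $v=f/m>1$. Lemma 2 gives $\mathsf E[n(n+1)]<2mZ$. Since $2\omega^2/(j^2+\omega^2)\ge2-j/\omega$,
$$\mathsf ES_n\ge2m-\frac{\mathsf E[n(n+1)]}{2\omega}>2m-\frac mv>m=W.$$
By (8), this contradicts $\partial_\omega f=0$. So $R<1$, and $\delta\,\partial_\omega f=\partial_\omega(fR)=f\,\partial_\omega R>0$ by Lemma 2.

(b) By Lemma 2, every zero of $R(\omega)-R(\omega_*)$ is a crossing with positive slope, so $\omega_*$ is the only one. By Lemma 1, $a<\omega_*<b$. Thus $R(a)<R(b)$, which is the first claim.

Write $c=f(a)=f(b)$, $m_a=m(a)$, $m_b=m(b)$. The inequality $\eta(a)>\eta(b)$ reads $(m_a-m_b)(c^2-m_am_b)>0$. Since $m_a>m_b$, we get $c^2>m_am_b$. Finally, $\eta(a)>2$ gives
$$ym_a>2(m_a^2+c^2)>2m_a(m_a+m_b).\qquad∎$$

## III. Stationary states and traveling waves

Consider a solution of (1) that depends only on $\theta-\Omega t$. If $r=0$, it is incoherent. Otherwise, in the frame where $\psi=0$, the two densities are stationary solutions of (2) with $x=Kr$ and frequencies $\pm\omega_0-\Omega$. Up to rotation, such solutions correspond one to one to the roots $y=K^2r^2>0$ of

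$$f(\omega_0-\Omega,y)=f(\omega_0+\Omega,y),\qquad m(\omega_0-\Omega,y)+m(\omega_0+\Omega,y)=\frac{2y}K. \tag{12}$$

All counts below are up to rotation.

### A. The stationary branch

For $\Omega=0$ the first equation is automatic. The second is $1/K=h(y)$, where $h=m/y=\partial_yZ/Z$ at $\omega=\omega_0$. We have

$$\partial_yZ-\kappa Z=\sum_{n\ge0}(\beta_n-\kappa)\alpha_ny^n,\qquad\beta_n=\frac{n+\frac12}{(n+1)^2+\omega_0^2}. \tag{13}$$

As a function of real $n>-\frac12$, $\beta_n$ first increases and then decreases to zero. Also $\beta_1>\beta_0$ exactly when $\omega_0^2>\frac12$. Further,
$$h(0)=\beta_0=1/K^*,\qquad h'(0)=\beta_0(\beta_1-\beta_0),\qquad 0<h\le y^{-1/2}.$$

If $\omega_0^2\le\frac12$, the coefficients in (13) change sign once for $0<\kappa<\beta_0$, and never for $\kappa\ge\beta_0$. Hence $h'<0$ for all $y>0$.

If $\omega_0^2>\frac12$, then $h$ has a global maximum at some $y_1>0$. The coefficients change sign at most twice, and just once for $0<\kappa\le\beta_0$. As in Lemma 1, $y_1$ is the only critical point, and it is nondegenerate. Moreover $h=\mathsf E\beta_n$, and $1/\beta_n\ge1+\sqrt{1+4\omega_0^2}$ by the arithmetic–geometric mean inequality. We have proved:

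**Theorem 1.** *The synchronized stationary states form the single curve $K=1/h(y)$, $r=\sqrt y/K$, $y>0$.*

*(i) If $\omega_0\le1/\sqrt2$, there is one such state for $K>K^*$ and none for $K\le K^*$.*

*(ii) If $\omega_0>1/\sqrt2$, the curve has exactly one turning point. It is nondegenerate and lies at $K_1=1/h(y_1)$, with $2\omega_0+1<K_1<K^*$. There is no state for $K<K_1$, one for $K=K_1$, two for $K_1<K<K^*$, and one for $K\ge K^*$.*

We call $y<y_1$ the *lower* branch and $y>y_1$ the *upper* branch. In case (i) the whole curve counts as upper.

In case (ii) we shall need the inequality

$$f<m\qquad\text{for }y\ge y_1. \tag{14}$$

At $y_1$ we have $\delta m=m$ and $\delta^2m<\delta m$. Apply $\delta$ to (9), and use (9) again to eliminate $y$. This gives
$$0>2(\delta^2m-\delta m)=f^2-m^2+2v^2(W-m).$$
By the Cauchy–Schwarz inequality, $m^2\le(W/Z)\,\mathsf En^2=(W/Z)(m+m^2)$, that is, $m\le W$. Thus $f<m$ at $y_1$. Finally, $\omega_0m/f=\delta Z/W$ is the mean of $n$ conditioned on $n\ge1$, which increases with $y$. This proves (14).

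### B. The traveling-wave branch

Set $a=\omega_0-\Omega$ and $b=\omega_0+\Omega$, and define
$$F(\Omega,y)=\frac{f(b,y)-f(a,y)}{2\Omega y},\qquad F(0,y)=\frac{\partial_\omega f(\omega_0,y)}y.$$
This function is analytic for real $\Omega$ and $y\ge0$, and even in $\Omega$. Take $\Omega\ge0$. Three facts determine its zeros.

1. *At every zero with $y>0$, $\partial_yF>0$.* For $\Omega>0$, the equality $f(a)=f(b)$ forces $a>0$, and Lemma 3(b) applies. For $\Omega=0$, Lemma 3(a) applies.

2. *$F>0$ for large $y$.* For $\Omega>0$ this holds because $f(\omega,y)\to\omega$. For $\Omega=0$ it follows from (8), because $\mathsf ES_n\le2m\le2\sqrt y$ while $W\ge\alpha_1y$.

3. By (11),
$$F(\Omega,0)=\frac{1+\Omega^2-\omega_0^2}{2(1+a^2)(1+b^2)}.$$

Hence $F(\Omega,\cdot)$ has exactly one positive zero $Y(\Omega)$ if $\Omega^2<\omega_0^2-1$, and none if $\Omega^2>\omega_0^2-1$. It has none in the borderline case either, since a simple zero would survive a small decrease of $\omega_0$. The function $Y$ is analytic by the implicit function theorem, and the second equation in (12) then determines $K=K(\Omega)$. Lemma 3 gives $K(\Omega)>4$, also at $\Omega=0$.

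Since $F(\Omega_H,y)>0$ for every $y>0$, we have $Y\to0$ as $\Omega\to\Omega_H$. In this limit $ab\to1$, so
$$\frac2K\to\frac1{2(1+a^2)}+\frac1{2(1+b^2)}=\frac12 .$$

At the other end, $y_J=Y(0)$ gives a stationary state with $\omega_0=\omega_*(y_J)$. There $f>m$ by Lemma 3(a), so $y_J<y_1$ by (14). The result is as follows.

**Theorem 2.** *If $\omega_0\le1$, Eq. (1) has no traveling wave for any $K$. If $\omega_0>1$:*

*(i) A traveling wave of speed $\Omega\ne0$ exists for some $K$ if and only if $|\Omega|<\Omega_H$. The coupling $K(\Omega)$ and the wave are then unique and depend analytically on $\Omega$.*

*(ii) $K(\Omega)>4$. As $|\Omega|\to\Omega_H$, $K(\Omega)\to4$ and $r\to0$.*

*(iii) As $\Omega\to0$, the waves converge to one stationary state. It lies on the lower branch, at a coupling $K_J$ with*
$$\max(4,K_1)<K_J<K^*.$$

*In particular, a pair of counter-rotating waves exists for every $K\in(4,K_J)$.*

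### C. Linearized problems

Linearize (1) about the stationary state $\rho_\pm=p(\pm\theta)$. Perturbations split into even and odd ones, $w_\pm(\theta)$ with $w_-(\theta)=\pm w_+(-\theta)$. Writing $w=w_+$, the two eigenvalue problems are
$$\lambda w=\mathcal Aw+K(p\sin\theta)'\!\int w\cos\theta\,d\theta,\qquad \lambda w=\mathcal Aw-K(p\cos\theta)'\!\int w\sin\theta\,d\theta .$$
By (4), $\lambda-\mathcal A$ is invertible on functions of zero mean when $\operatorname{Re}\lambda>-1$. The eigenvalues in that half-plane are therefore the zeros of
$$\Lambda_e=1-K\!\int\cos\theta\,(\lambda-\mathcal A)^{-1}(p\sin\theta)'d\theta,\qquad\Lambda_o=1+K\!\int\sin\theta\,(\lambda-\mathcal A)^{-1}(p\cos\theta)'d\theta.$$
Both functions are real for real $\lambda$ and tend to $1$ as $\lambda\to+\infty$.

Differentiating $\mathcal Ap=0$ with respect to $x$, $\theta$ and $\omega$ gives
$$\mathcal A\,\partial_xp=-(p\sin\theta)',\qquad\mathcal Ap'=-x(p\cos\theta)',\qquad\mathcal A\,\partial_\omega p=p'.$$
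Together with $Kh=1$, these yield
$$\Lambda_e(0)=-2K\,\delta h,\qquad\Lambda_o(\lambda)=K\,F(0,y)\,\lambda+O(\lambda^2).$$
The signs of $\delta h$ and $F(0,y)$ were found above, so we conclude:

- Every state on the *lower branch* is linearly unstable, with a positive eigenvalue in the even problem.
- If $\omega_0>1$, the lower states with $K_J<K<K^*$ have a second positive eigenvalue, in the odd problem.
- On the whole *upper branch*, $\Lambda_e(0)>0$ and $\Lambda_o'(0)>0$. The only root at $\lambda=0$ is the simple one due to rotation. Stability can change along this branch only through a pair of nonzero imaginary eigenvalues.

## IV. Standing waves

In this section $\omega=\omega_0>1$. Equation (1) preserves the symmetry $\rho_\pm(\theta,t)=\rho(\pm\theta,t)$. Under it the order parameter is real, and we let $r$ take either sign. The density $\rho$ solves (2) with $x=Kr$, where $z_1=r+is$. By (3),

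$$\dot z_1=(-1+i\omega)z_1+\tfrac12K(1-z_2)\operatorname{Re}z_1. \tag{15}$$

By a *standing wave* we mean such a solution with
$$\rho(\theta+\pi,t+\tau)=\rho(\theta,t),\qquad r(0)=r(\tau)=0,\qquad r>0\text{ on }(0,\tau).$$
Its minimal period is $2\tau$.

For given $z_2(t)$, Eq. (15) is a homogeneous linear system for $(r,s)$, so a nontrivial solution never vanishes. At a zero of $r$ we have $\dot r=-\omega s\ne0$. Thus *all zeros of $r$ are simple*. For a standing wave, $z_1(0)=-i\varepsilon$ and $z_1(\tau)=i\varepsilon$, with $0<\varepsilon\le1$.

### A. Continuation from the Hopf point

We follow Rabinowitz's idea of combining degree theory with a preserved number of zeros [18]. Let $\varepsilon\ge0$ and $U=(\xi,\ln\tau,\ln K)\in C[0,1]\times\mathbb R^2$. Put $x(t)=\varepsilon K\xi(t/\tau)$ on $[0,\tau)$, and extend it by $x(t+\tau)=-x(t)$.

By (4) and parabolic smoothing, Eq. (2) has exactly one solution that is a probability density for all real $t$. It is the limit of solutions started in the remote past. By uniqueness, $\rho(\theta+\pi,t+\tau)=\rho(\theta,t)$. Its moments depend continuously on $(\varepsilon,U)$, locally uniformly in $t$. Indeed, by (3) they are bounded and equicontinuous, and every limit is again such a solution.

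Let $\zeta=\tilde r+i\tilde s$ solve (15) with this $z_2$ and with $\zeta(0)=-i$. Define
$$\mathcal T(\varepsilon,U)=\big(\tilde r(\tau\,\cdot),\ \ln\tau-\tilde r(\tau),\ \ln K+1-\tilde s(\tau)\big).$$
Since $|z_2|\le1$, the map $\mathcal T$ is completely continuous. At a fixed point, both $\varepsilon\zeta$ and the moment $z_1$ solve
$$\dot z=(-1+i\omega)z+\tfrac12x(1-z_2),\qquad z(\tau)=-z(0).$$
This problem has a unique solution, so $z_1=\varepsilon\zeta$ and $x=Kr$. Fixed points with $\varepsilon>0$ and $\tilde r>0$ on $(0,\tau)$ are therefore standing waves.

At $\varepsilon=0$ we have $z_2=0$, and
$$\tilde r=\omega\,e^{(K/4-1)t}\,\frac{\sin\nu t}\nu,\qquad\nu^2=\omega^2-\frac{K^2}{16}.$$
A first positive zero exists only if $K<4\omega$. It is $\tau=\pi/\nu$, and there $\tilde s=e^{(K/4-1)\tau}$. So there is exactly one fixed point $U_0$ with $\tilde r>0$ on $(0,\tau)$, namely $K=4$, $\tau=\pi/\Omega_H$.

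This point is nondegenerate. The map $\mathcal T(0,\cdot)$ does not depend on $\xi$, we have $\partial_\tau\tilde r(\tau)=-\omega$, and along $\tau=\pi/\nu(K)$ we have $d\tilde s/dK=\tau/4$. Its index is thus $\pm1$.

The Leray–Schauder continuation theorem [18,19] states that the component $\mathcal C$ of the fixed-point set in $\varepsilon\ge0$ through an isolated point $(0,U_0)$ of nonzero index is unbounded, or else contains another point with $\varepsilon=0$. The zeros of $\tilde r$ are simple, and $\tilde r(\tau\,\cdot)$ varies continuously in $C^1[0,1]$. Their number is therefore constant on $\mathcal C$, which excludes the second alternative. Hence $\mathcal C$ is unbounded, and all its points other than $(0,U_0)$ are standing waves.

### B. Bounds on the coupling

Averaging (4) over a period gives $K>2$ for any standing wave. To bound $K$ from above, write $\langle\cdot\rangle$ for the average with respect to $\rho$, and put $\sigma^2=\langle\sin^2\theta\rangle$ and $X=K\max r$. Equation (15) becomes

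$$\dot r=-r-\omega s+Kr\sigma^2,\qquad\dot s=-s+\omega r-Kr\langle\sin\theta\cos\theta\rangle. \tag{16}$$

We show that at large $K$ a sign change of $r$ requires a field $X$ that is larger than the free energy allows.

*Lower bound on $X$.* Since $|\langle\sin\theta\cos\theta\rangle|\le\sigma$,
$$\frac{d\sigma^2}{dt}=2-4\sigma^2+2\omega\langle\sin\theta\cos\theta\rangle-2x\langle\sin^2\theta\cos\theta\rangle\ge1-(4+\omega^2+2X)\sigma^2.$$
By periodicity, $\sigma\ge\sigma_0\equiv(4+\omega^2+2X)^{-1/2}$. On $(0,\tau)$ the ratio $q=s/r$ runs from $-\infty$ to $+\infty$, and
$$\dot q=\omega(1+q^2)-K\big(\langle\sin\theta\cos\theta\rangle+q\sigma^2\big).$$
When $q$ first reaches $2/\sigma_0$, we have $0\le\dot q\le5\omega/\sigma_0^2-K\sigma_0$. Hence

$$K\le5\omega\,(4+\omega^2+2X)^{3/2}. \tag{17}$$

*Entropy bound.* Let $\mathcal Q=2\pi\int\rho^2d\theta=\sum_{n\in\mathbb Z}|z_n|^2$. Equation (2) and $|x|\le K$ give
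$$\tfrac12\dot{\mathcal Q}\le-\sum n^2|z_n|^2+\tfrac12K\mathcal Q.$$
With $M=\lceil\sqrt K\rceil$ and $|z_n|\le1$, we have $\sum n^2|z_n|^2\ge K(\mathcal Q-2M)$. At a maximum of $\mathcal Q$ this yields $\mathcal Q\le4M$. By Jensen's inequality, the entropy $H=\langle\ln2\pi\rho\rangle$ satisfies
$$0\le H\le\ln(4\sqrt K+4).$$

*Upper bound on $X$.* Put $\mathcal F=H-Kr^2/2$, $G=\rho'/\rho+x\sin\theta$ and $I=\langle G^2\rangle$. Since $\partial_t\rho=(\rho G)'-\omega\rho'$,
$$\dot{\mathcal F}=-I+\omega\langle G\rangle\le-I+\omega\sqrt I.$$
Expanding $\langle(\rho'/\rho+x\sin\theta\cos\theta)^2\rangle\ge0$ and integrating by parts, we find
$$\langle(\rho'/\rho)^2\rangle+x^2\sigma^2\ge2x(1-2\sigma^2)+x^2\langle\sin^4\theta\rangle\ge2x-4x\sigma^2+x^2\sigma^4\ge2x-4.$$
Therefore $I=\langle(\rho'/\rho)^2\rangle+x^2\sigma^2-2xr\ge2x(1-r)-4$. It follows that $\mathcal F$ cannot increase while $r\le\frac12$ and $x\ge X_0\equiv\omega^2+4$.

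Let $r_1=\min(\max r,\frac12)$. If $Kr_1>X_0$, there is a time interval on which $r$ goes from $r_1$ down to $X_0/K$ and stays between these values. Comparing $\mathcal F$ at its two ends gives

$$K^2r_1^2\le X_0^2+2K\ln(4\sqrt K+4). \tag{18}$$

This holds trivially if $Kr_1\le X_0$.

For large $K$, (18) forces $r_1<\frac12$, so $X=Kr_1=O(\sqrt{K\ln K})$. This is incompatible with (17). Hence $K\le K_{\max}(\omega)<\infty$ for every standing wave.

### C. Bounds on the period

The angle $\phi=\arg z_1$ increases by $\pi$ over $[0,\tau]$. By (15),
$$\dot\phi=\omega-\tfrac12K\cos\phi\,\big[\sin\phi+\operatorname{Im}(z_2e^{-i\phi})\big],$$
so that

$$\omega-\tfrac14K-\tfrac12K|z_2|\le\dot\phi\le\omega+K. \tag{19}$$

In particular $\tau\ge\pi/(\omega+K_{\max})$. On $\mathcal C$, then, $\varepsilon$ and $\ln K$ are bounded and $\ln\tau$ is bounded below. If $\tau$ were also bounded above, (15) would bound $\xi$, and $\mathcal C$ would be bounded. Hence $\sup_{\mathcal C}\tau=\infty$.

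We next show that the period cannot diverge below the coupling

$$K_s=\frac{2(1+\omega^2)}{1+\sqrt{1+\omega^2}}<4\omega.$$

The maximum of $\sin^2\theta+\omega\sin\theta\cos\theta$ is $\frac12(1+\sqrt{1+\omega^2})$. So (16) gives, on $(0,\tau)$,
$$\frac d{dt}(r-\omega s)=-(1+\omega^2)r+Kr\langle\sin^2\theta+\omega\sin\theta\cos\theta\rangle\le-(1+\omega^2)\Big(1-\frac K{K_s}\Big)r.$$
The total change of $r-\omega s$ is $-2\omega\varepsilon\ge-(1+\omega^2)$. For $K<K_s$ we obtain $\int_0^\tau r\,dt\le(1-K/K_s)^{-1}$.

By (3), $d|z_2|/dt\le-4|z_2|+2Kr$ on $(0,\tau)$. Since $|z_2|$ has period $\tau$, this implies $\int_0^\tau|z_2|\,dt\le\frac12K\int_0^\tau r\,dt$. Integrating (19) now gives

$$\Big(\omega-\frac K4\Big)\tau\le\pi+\frac{K^2}{4(1-K/K_s)}\qquad(K<K_s). \tag{20}$$

As $\tau$ is unbounded on $\mathcal C$, it follows that $\sup_{\mathcal C}K\ge K_s$. Since $\mathcal C$ is connected, we arrive at:

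**Theorem 3.** *For every $\omega_0>1$ there is a connected set $\mathcal C$, consisting of the Hopf point at $K=4$ and of standing waves of (1), with these properties.*

*(i) The coupling is bounded on $\mathcal C$: $\ 2<K\le K_{\max}(\omega_0)$.*

*(ii) For every $T>2\pi/\Omega_H$, $\mathcal C$ contains a standing wave of minimal period $T$.*

*(iii) For every $K\in(4,K_s)$, $\mathcal C$ contains a standing wave with coupling $K$.*

The interval in (iii) is nonempty when $\omega_0^2>3+2\sqrt3$. For large $\omega_0$ it fills asymptotically the whole gap between the Hopf point and the turning point. To see this, take $y=2\omega_0^2$ in (6) and fix $\epsilon>0$. The ratio $P_n/P_{n-1}$ is at least $\frac12$ for $n\le\omega_0$, and it exceeds a constant greater than one for $n_0(\epsilon)\le n\le(1-\epsilon)\omega_0$. So the probability that $n\le(1-2\epsilon)\omega_0$ tends to zero, and $m\ge(1-o(1))\omega_0$. Thus
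$$2\omega_0+1<K_1\le y/m\le(2+o(1))\omega_0,\qquad K_s/K_1\to1.$$

## V. Summary

The three branches drawn in the conjectured diagram of [6] exist for all $\omega_0>D$ and terminate in the way predicted there.

- The stationary curve turns exactly once, and its lower part is unstable.
- The traveling waves are classified completely by their speed. They exist only for $K>4D$ and form one arc, which joins the Hopf point to the lower stationary branch strictly before the turning point.
- The standing waves reach infinite period at bounded coupling and take every period above the Hopf period.

Equations (12) account for every stationary or uniformly rotating solution, so there are no further branches of these two kinds.

Some features of the diagram are not proved here. We have not shown that the upper stationary branch and the standing waves are stable, or that the traveling waves are unstable, away from the regimes treated in [5,6,10]. For the upper branch, Section III C rules out a change of stability through a zero eigenvalue but not an oscillatory one. We have also not shown that $K(\Omega)$ is monotone or that the standing wave is unique, and we have not identified the limiting orbit as the period diverges.

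## Appendix

We check Theorem 2 against the normal form of [6]. At $\omega=1$, Eq. (11) gives $dc_1/d\omega=19/100$. Near $(\omega_0,y)=(1,0)$, therefore,
$$F(0,y)=-\tfrac14(\omega_0-1)+\tfrac{19}{400}\,y+\text{quadratic terms},$$
and $y_J=\frac{100}{19}(\omega_0-1)+O((\omega_0-1)^2)$. At $\omega_0=1$ we have $h(0)=\frac14$ and $h'(0)=\frac1{80}$, so $1/h=4+4(\omega_0-1)-y/5+\cdots$. Hence
$$K_J=4+\tfrac{56}{19}(\omega_0-1)+O\big((\omega_0-1)^2\big).$$
This is the line $\omega_2=19K_2/56$ obtained in [6] by multiple scales.
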